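\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ini}{in}
\def\Pset{\mathbb P}
\def\Aset{\mathbb A}
\def\ebf{\mathbf e}
\def\fbf{\mathbf f}
\def\hbf{\mathbf h}
\def\afr{\mathfrak a}
\def\bfr{\mathfrak b}
\def\dfr{\mathfrak d}
\def\lfr{\mathfrak l}
\def\mfr{\mathfrak m}
\def\nfr{\mathfrak n}
\def\pfr{\mathfrak p}
\def\Ical{\mathcal I}
\def\Jcal{\mathcal J}
\def\Rcal{\mathcal R}

\begin{document}

\title[Numbers of generators of powers]{Numbers of generators of powers of homogeneous ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

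\begin{abstract}
Let $I$ be a homogeneous ideal of a polynomial ring over an algebraically closed field. The minimal number of generators $\mu(I^n)$ is the Hilbert function of the fiber cone of $I$. It is shown that, conversely, the Hilbert function of every standard graded algebra of dimension at least $17$ equals $\mu(I^n)$ for some $I$ and all $n$. The polynomials which agree with some function $\mu(I^n)$ for large $n$ are completely determined: they are all the Hilbert polynomials except $c$, $n+c$ and $2n+c$ with $c\geq 2$. The same method shows that a reduced standard graded algebra of positive dimension is the fiber cone of a (not necessarily homogeneous) polynomial ideal if and only if the projective set it defines is rationally chain connected.
\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a homogeneous ideal of a polynomial ring $R=K[X_1,\dots,X_s]$ over an algebraically closed field, and let $\mfr=(X_1,\dots,X_s)$. The two most basic invariants of a minimal system of generators of $I^n$ are its maximal degree $d(I^n)$ and its cardinality $\mu(I^n)$. For $n\gg0$ the first one is a linear function \cite{CHT, Ko} and the second one is a polynomial. One would like to know which functions really occur. For the depth of $R/I^n$ this problem was solved by H\`a, Nguyen, Trung and Trung \cite{HNTT}: every convergent numerical function occurs. For the maximal generating degree, Hoa \cite{Ho} realized every non-increasing function as the excess of $d(I^n)$ over its leading term, and showed that this excess can have any number of local maxima.

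In this paper we study the same problem for $\mu(I^n)$. Herzog, Saem and Zamani \cite{HSZ} asked whether $\mu(I)<\mu(I^2)$ for non-principal ideals. This fails badly, since there are ideals with $\mu(I^2)=9$ and $\mu(I)$ arbitrarily large \cite{EHS}. Later it was shown that $\mu(I^n)$ can have arbitrarily many local maxima \cite{AHZ}, that it can decrease for arbitrarily long \cite{AK1}, and that its initial pattern of rises and falls can be prescribed \cite{AK2}. These results concern the shape of the function on a finite interval. They do not say which sequences of values are possible.

There is one obvious restriction. The function $\mu(I^n)$ is the Hilbert function of the fiber cone $F(I)=\bigoplus_{n\geq0}I^n/\mfr I^n$, so it satisfies Macaulay's inequalities. Our main result says that, except in small dimension, there is no other restriction: \emph{the Hilbert function of any standard graded algebra of dimension at least $17$ equals $\mu(I^n)$, for all $n$, for some homogeneous ideal $I$} (Theorem \ref{Main}). The ideal can be taken to be generated in at most two degrees. The statement is false in dimensions $1$ and $2$, and we do not know whether it holds in dimensions $3,\dots,16$. For the asymptotic behavior we obtain an answer without any gap: \emph{a Hilbert polynomial agrees with some $\mu(I^n)$ for $n\gg0$ if and only if it is not one of $c$, $n+c$, $2n+c$ with $c\geq2$} (Theorem \ref{Poly}).

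Behind these results is the question of which algebras are fiber cones. If $I$ is generated in one degree, the answer is well known: one gets exactly the coordinate rings of unirational varieties. For an arbitrary ideal, $\Proj F(I)$ is the total transform of a smooth point under a birational map. It is therefore connected by chains of rational curves, a fact which goes back to Murre \cite{Mu}. We show that for reduced algebras this condition is also sufficient: \emph{the homogeneous coordinate ring of any rationally chain connected projective set, in any embedding, is a fiber cone} (Theorem \ref{Red}).

The examples in \cite{AHZ, AK1, AK2, EHS, Ho} are monomial ideals, and ours in general are not. Our tool is an approximate parametrization. We show that the affine cone over a chain of rational curves can be parametrized by two variables up to an error which is so small that the Brian\c con--Skoda theorem absorbs it. This turns the construction of ideals into the construction of connected curves.

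The paper has three sections. The approximate parametrization is given in Section \ref{A}. In Section \ref{B} we glue several such parametrizations into one homogeneous ideal (Proposition \ref{Glue}), construct the curves we need (Lemma \ref{Curve}), and prove Theorems \ref{Main} and \ref{Poly}. Section \ref{C} is devoted to reduced fiber cones.

\section{Chains of rational curves}\label{A}

Throughout, $K$ is an algebraically closed field of any characteristic. For an ideal $I\subseteq R$, not necessarily homogeneous, we set $F(I)=\bigoplus_{n\geq 0} I^n/\mfr I^n$ and $\mu(I^n)=\dim_K I^n/\mfr I^n$. Thus $\mu(I^n)$ is the minimal number of generators of $I^nR_\mfr$, and also of $I^n$ if $I$ is homogeneous. The fiber cone of an ideal of a local ring is defined in the same way. Recall that in a local ring $J\subseteq I$ is a reduction of $I$ if and only if the image of $J$ in $F(I)_1$ generates an ideal of finite colength.

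We use the Brian\c con--Skoda theorem \cite{LT} in the following form. If $J$ is an ideal of a regular local ring of dimension two, then $\overline{J^{n+1}}\subseteq J^n$. In particular,
\begin{equation}\label{BS}
I^{n+1}\subseteq J^n \quad\text{for all } n\geq 1, \text{ if $J$ is a reduction of $I$.}
\end{equation}

\begin{defn}
Let $L\supseteq K$ be a field. A \emph{chain} $C$ over $L$ in $\Pset^m$ is a sequence of non-constant $L$-morphisms $\gamma_1,\dots,\gamma_r:\Pset^1\to\Pset^m$, $r\geq 1$, such that $\gamma_j(\infty)=\gamma_{j+1}(0)$ for $j<r$. We say that $C$ goes from $\gamma_1(0)$ to $\gamma_r(\infty)$. The homogeneous ideal of the union of the images of the $\gamma_j$ is denoted by $\Ical(C)\subset L[Z_0,\dots,Z_m]$.
\end{defn}

A chain may run through the same curve several times. The following lemma is the basis of all our constructions.

\begin{lem}\label{Key}
Let $C$ be a chain over $L$, and let $\ebf_0\in L^{m+1}$ represent the point $\gamma_1(0)$. Let $\nfr$ be the maximal ideal of $L[[u,v]]$. Then there is a vector $\fbf\in L[u,v]^{m+1}$, congruent to $u^{\kappa}\ebf_0$ modulo $v$ for some $\kappa\geq1$, whose entries generate an $\nfr$-primary ideal $\afr$ of $L[[u,v]]$ and which has the following properties. For every form $g\in L[Z_0,\dots,Z_m]$ of degree $n$,
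\begin{itemize}
\item[(i)] if $g\in\Ical(C)$, then $g(\fbf)\in v\afr^{n+1}$;
\item[(ii)] if $g(\fbf)\in\nfr\afr^n$, then $g\in\Ical(C)$.
\end{itemize}
In particular, $F(\afr)\cong L[Z_0,\dots,Z_m]/\Ical(C)$.
\end{lem}

\begin{proof}
Let $\delta_j$ be the degree of $\gamma_j^*\mathcal O(1)$, and set $D_0=0$ and $D_j=\delta_1+\cdots+\delta_j$. We call $\Delta_j=\{D_{j-1},\dots,D_j\}$ the $j$-th \emph{segment}. Since consecutive curves have a common end, we can scale their parametrizations one after another so that
$$\gamma_j(\tau)=\sum_{k\in\Delta_j}\ebf_k\tau^{k-D_{j-1}},\qquad j=1,\dots,r,$$
for one sequence of vectors $\ebf_0,\dots,\ebf_{D_r}\in L^{m+1}$. Here all $\ebf_{D_j}$ are non-zero, and the vector $\gamma_j(\tau)$ is non-zero for every $\tau$ in the algebraic closure $\overline L$.

Define positive integers $p_1<\cdots<p_r$ and $q_1>\cdots>q_r$ by $p_1=q_r=1$ and
$$p_{j+1}=p_j+1+2\sum_{i\leq j}\delta_ip_i,\qquad q_j=q_{j+1}+2\sum_{i>j}\delta_iq_i .$$
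Set $\tau_j=v^{p_j}/u^{q_j}$, $\kappa=\sum_j\delta_jq_j$, and
$$M_0=u^{\kappa},\qquad M_k=M_{k-1}\tau_j\quad\text{for } D_{j-1}<k\leq D_j .$$
All $M_k$ are monomials in $u,v$, and the last one is a power of $v$. So they generate an $\nfr$-primary ideal $H$. We take
$$\fbf=\sum_{k=0}^{D_r}\ebf_kM_k .$$
Clearly $\fbf\equiv u^\kappa\ebf_0$ modulo $v$.

The exponents were chosen so that $\tau_{j+1}/\tau_j=vM_{D_j}^2\in vH^2$. If $k<l$ do not lie in a common segment, then $M_{k+1}/M_k=\tau_j$ and $M_l/M_{l-1}=\tau_{j'}$ with $j<j'$. Hence
\begin{equation}\label{Cross}
M_kM_l=M_{k+1}M_{l-1}\,\tau_{j'}/\tau_j\in vH^4 .
\end{equation}

We first show that $\afr$ is a reduction of $H$. Write $F(H)$ as a quotient of $L[W_0,\dots,W_{D_r}]$ by sending $W_k$ to $M_k$. By (\ref{Cross}), every $\overline L$-point of $\Proj F(H)$ has all its non-zero coordinates in one segment $\Delta_j$. Since the $M_k$, $k\in\Delta_j$, form a geometric progression, these coordinates define a point of the rational normal curve of degree $\delta_j$. The vector $\sum\ebf_kW_k$ does not vanish at such a point. So the entries of $\fbf$ have no common zero on $\Proj F(H)$, and $\afr$ is a reduction of $H$. In particular, $\afr$ is $\nfr$-primary.

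(i) Let $g\in\Ical(C)$ have degree $n\geq1$. Expand $g(\sum\ebf_kW_k)$ into monomials in the $W_k$, and then substitute $W_k=M_k$. By (\ref{Cross}), a monomial whose indices do not lie in one segment contributes an element of $vH^{n+2}$. The remaining monomials contribute
$$\sum_{j=1}^r M_{D_{j-1}}^n\, g(\gamma_j(\tau_j))-\sum_{j=1}^{r-1}M_{D_j}^n\,g(\ebf_{D_j}),$$
and every term here is zero. Hence $g(\fbf)\in vH^{n+2}$. By (\ref{BS}), this ideal is contained in $v\afr^{n+1}$.

(ii) Fix $j$, and map $L[[u,v]]$ to $L[\sigma][[t]]$ by $u\mapsto t^{p_j}$, $v\mapsto\sigma t^{q_j}$. Then $\tau_j$ becomes $\sigma^{p_j}$, while the order of $\tau_i$ in $t$ is negative for $i<j$ and positive for $i>j$. So the least order $c$ of the $M_k$ is attained exactly for $k\in\Delta_j$, and $\fbf$ becomes
$$t^c\sigma^{c'}\gamma_j(\sigma^{p_j})+(\text{terms of higher order in } t)$$
for some $c'\geq0$. The elements of $\nfr\afr^n$ have order bigger than $nc$. Therefore $g(\fbf)\in\nfr\afr^n$ implies $g(\gamma_j(\sigma^{p_j}))=0$. As this holds for all $j$, we get $g\in\Ical(C)$.
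\end{proof}

\begin{rem}\label{Pert}
The vector $\fbf$ does not change if the field $L$ is enlarged. Moreover, it may be perturbed. If $\fbf'\equiv\fbf$ modulo $\afr^2$, then the entries of $\fbf'$ also generate $\afr$, and $g(\fbf')-g(\fbf)\in\afr^{n+1}$. So $\fbf'$ satisfies (ii), and it satisfies (i) with $\afr^{n+1}$ in place of $v\afr^{n+1}$. If $\fbf'\equiv\fbf$ modulo $v\afr^2$, then $\fbf'$ satisfies (i) and (ii) as stated.
\end{rem}

\section{Numbers of generators of powers}\label{B}

In this section we consider polynomial rings with two groups of variables,
$$S=K[Y_1,\dots,Y_k,T_1,\dots,T_\ell].$$
The \emph{weight} of a monomial is its degree in the variables $Y$. A form is \emph{bihomogeneous} if all its terms have the same weight. For a chain $C$ over $L$ in $\Pset^{k+\ell-1}$, let $\ini(C)\subseteq L[Y,T]$ be the initial ideal of $\Ical(C)$ with respect to the weight. Thus a bihomogeneous form $g$ belongs to $\ini(C)$ if and only if one can add to $g$ terms of the same degree and smaller weight so as to get an element of $\Ical(C)$.

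The next result produces homogeneous ideals from any finite collection of chains. The chains need not meet each other.

\begin{prop}\label{Glue}
Let $L=K(x)$, where $x$ is a finite set of indeterminates. Let $C_1,\dots,C_t$ be chains over $L$ in $\Pset^{k+\ell-1}$ which are disjoint from the linear space $T_1=\cdots=T_\ell=0$. Set
$$\bfr=(Y_1,\dots,Y_k)S\cap\ini(C_1)\cap\cdots\cap\ini(C_t)\subset S .$$
Then there is a homogeneous ideal $I$ of a polynomial ring over $K$, generated in at most two degrees, such that $F(I)\cong S/\bfr$.
\end{prop}

\begin{proof}
If $t=0$ we take $I=(X_1,\dots,X_\ell)$. Let $t\geq1$.

\medskip
\noindent{\it Step 1: Gluing.} Choose distinct $c_1,\dots,c_t\in K$. Apply Lemma \ref{Key} to $C_i$ with the parameters $u-c_i$ and $v$, and call the resulting vector $\fbf_i$. Let $M\gg0$. By the Chinese remainder theorem, there is a vector $\fbf$ over $L[u,v]$ which is congruent to $\fbf_i$ modulo $(u-c_i,v)^M$ for all $i$. Write $\fbf=(b_1,\dots,b_k,a_1,\dots,a_\ell)$. Take new indeterminates $z=(z_1,\dots,z_\ell)$, add $z_jv^M$ to $a_j$ for each $j$, and then multiply $\fbf$ by a common denominator from $K[x]$. Now the entries of $\fbf$ lie in $A=K[x,z,u,v]$, and $a_1,\dots,a_\ell$ are algebraically independent over $K$.

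Replacing $L$ by $L(z)$ does not change $\bfr$, so from now on $L=K(x,z)$. Let $\pfr_i=(u-c_i,v)A$. The completion of $A_{\pfr_i}$ is $O_i=L[[u-c_i,v]]$. Let $\afr_i$ be the ideal of $O_i$ generated by the entries of $\fbf$. By Remark \ref{Pert}, the conclusions of Lemma \ref{Key} hold for $C_i$ and $\fbf$ in $O_i$, without the factor $v$ in (i). Since $C_i$ does not meet the space $T=0$, the ideal $(a_1,\dots,a_\ell)O_i$ is a reduction of $\afr_i$.

For $0\leq j\leq n$, let $\Jcal_{n,j}\subseteq A$ be the ideal generated by the values at $\fbf$ of the monomials of degree $n$ and weight less than $j$. We claim that for every bihomogeneous $g\in S$ of degree $n$ and weight $j\geq1$,
\begin{equation}\label{Local}
g\in\ini(C_i)\iff g(\fbf)\in\Jcal_{n,j}A_{\pfr_i}.
\end{equation}
By faithful flatness we may replace $A_{\pfr_i}$ by $O_i$. Assume that $G\in\Ical(C_i)$ differs from $g$ by terms of degree $n$ and smaller weight. By Lemma \ref{Key}(i) and (\ref{BS}),
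$$G(\fbf)\in\afr_i^{n+1}\subseteq(a_1,\dots,a_\ell)^nO_i\subseteq\Jcal_{n,j}O_i,$$
whence $g(\fbf)\in\Jcal_{n,j}O_i$. Conversely, let $g(\fbf)=\sum_w\lambda_w\,w(\fbf)$, where $\lambda_w\in O_i$ and $w$ runs over the monomials of degree $n$ and weight less than $j$. Let $\overline\lambda_w\in L$ be the constant term of $\lambda_w$. Then $g-\sum\overline\lambda_ww\in\Ical(C_i)$ by Lemma \ref{Key}(ii). This proves (\ref{Local}).

\medskip
\noindent{\it Step 2: Making the relations global.} Fix a finite set $\mathcal G$ of bihomogeneous generators of $\bfr$. They have positive weights. By (\ref{Local}) and prime avoidance, there is $\theta\in A$ outside all $\pfr_i$ such that $\theta g(\fbf)\in\Jcal_{n,j}$ for all $g\in\mathcal G$, where $n$ and $j$ are the degree and the weight of $g$.

Replace $b_1,\dots,b_k$ by $\theta b_1,\dots,\theta b_k$. This multiplies $g(\fbf)$ by $\theta^j$, and the new ideal $\Jcal_{n,j}$ contains $\theta^{j-1}$ times the old one. Since $\theta$ is a unit in each $A_{\pfr_i}$, (\ref{Local}) still holds. In addition we now have, for each $g\in\mathcal G$, a relation
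\begin{equation}\label{Global}
g(\fbf)=\sum_w\lambda_{g,w}\,w(\fbf),\qquad\lambda_{g,w}\in A,
\end{equation}
where $w$ runs over the monomials of the same degree as $g$ and of smaller weight.

\medskip
\noindent{\it Step 3: Homogenizing.} Let $p$ and $e$ be positive integers which exceed the degrees of all entries of $\fbf$ and of all $\lambda_{g,w}$. In $R=A[X_0]$, homogenize the $a_j$ to degree $p$ and the $b_j$ to degree $p+e$. Call the resulting vector $\fbf^*$, and let $I$ be the ideal generated by its entries. A monomial of degree $n$ and weight $j$ takes at $\fbf^*$ a value of degree $np+je$. Hence the kernel $\bfr'$ of the surjection $S\to F(I)$ defined by $\fbf^*$ is spanned by bihomogeneous forms.

In the homogenization of (\ref{Global}), each coefficient has degree a positive multiple of $e$, so it lies in $\mfr$. Therefore $\bfr\subseteq\bfr'$. Conversely, let $g\in\bfr'$ have degree $n$ and weight $j$. Since $g(\fbf^*)\in\mfr I^n$, it is a combination of generators of $I^n$ of degrees less than $np+je$. Setting $X_0=1$ we get $g(\fbf)\in\Jcal_{n,j}$. If $j=0$, this means $g(a_1,\dots,a_\ell)=0$, so $g=0$. If $j\geq1$, then $g\in\bfr$ by (\ref{Local}). Thus $\bfr'=\bfr$.
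\end{proof}

We now construct the chains to which this proposition will be applied. They have only one variable $\eta$ of weight one. In the second case of the proof we reduce the exponents of a monomial curve modulo an integer $N$. This creates the relations we need in degree $n+1$, but it replaces the curve by a finite set. The variables $V_\varepsilon$ serve to connect this set again.

\begin{lem}\label{Curve}
Let $b$ be a positive integer and $b\leq n\leq\infty$. Set $q=2$ if $n=\infty$, and $q=16$ otherwise. Over any field $L\supseteq K$ there is a chain $C$ in the projective space with coordinates $\eta,U_0,\dots,U_q$ which does not contain the point $(1:0:\cdots:0)$ and has the following properties:
\begin{itemize}
\item[(i)] $\eta^{b+1}\in\ini(C)$, and $\eta^bU_i\in\ini(C)$ for $i=1,\dots,q$;
\item[(ii)] every monomial of degree bigger than $n$ which is divisible by $\eta$ belongs to $\ini(C)$;
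\item[(iii)] if a form $\eta^bg(U_0,\dots,U_q)$ of degree at most $n$ belongs to $\ini(C)$, then $g(1,0,\dots,0)=0$.
\end{itemize}
\end{lem}

\begin{proof}
Set $B=b+1$.

{\it Case 1: $n=\infty$.} Let $C$ be the monomial curve
$$(\eta:U_0:U_1:U_2)=(\zeta:1:\zeta^B:\zeta^{B+1}).$$
It satisfies the equations
$$\eta^B=U_0^bU_1,\qquad\eta U_1=U_0U_2,\qquad\eta^bU_2=U_0^{b-1}U_1^2,$$
which give (i). Condition (ii) is empty. Let $G\in\Ical(C)$ be the sum of $\eta^bg$ and terms of smaller weight. Since $B>b$, the coefficient of $\zeta^b$ in $G(\zeta,1,\zeta^B,\zeta^{B+1})$ is $g(1,0,0)$. This gives (iii).

{\it Case 2: $n<\infty$.} For $\varepsilon=(\varepsilon_1,\varepsilon_2,\varepsilon_3)\in\{0,1\}^3$ set
$$a(\varepsilon)=B+\varepsilon_1+B\varepsilon_2+nB\varepsilon_3,$$
and let $a^*=2B+1+nB$ be the largest of these numbers. The sums of $n+1$ numbers $a(\varepsilon)$, with repetitions allowed, are the integers
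$$(n+1)B+i_1+Bi_2+nBi_3,\qquad0\leq i_1,i_2,i_3\leq n+1 .$$
Since $B\leq n+1$ and $nB\leq(n+1)(1+B)$, they fill an interval of
$$(n+1)(1+B+nB)+1=na^*+B+2$$
consecutive integers. Choose $N\in\{na^*+1,na^*+2\}$ which is non-zero in $K$. Then
\begin{equation}\label{Cover}
\text{every residue modulo $N$ is a sum of $n+1$ numbers $a(\varepsilon)$.}
\end{equation}

Rename the sixteen variables $U_1,\dots,U_{16}$ as $U_\varepsilon$ and $V_\varepsilon$, $\varepsilon\in\{0,1\}^3$. For each $N$-th root of unity $\zeta\in K$, let $\Lambda_\zeta$ be the line
$$\eta=s\zeta,\quad U_0=s,\quad U_\varepsilon=s\zeta^{a(\varepsilon)},\quad V_\varepsilon=t\zeta^{a(\varepsilon)},\qquad(s:t)\in\Pset^1 .$$
Let $\Gamma$ be the rational curve given by the same formulas with $(s:t)=(0:1)$ and variable $\zeta$. It meets every $\Lambda_\zeta$. Going along $\Gamma$, and running out and back along each line, we get a chain $C$ whose image is $\Gamma\cup\bigcup_\zeta\Lambda_\zeta$. It does not contain $(1:0:\cdots:0)$.

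Let $\varepsilon=(0,\varepsilon_2,\varepsilon_3)$ and $\varepsilon^+=(1,\varepsilon_2,\varepsilon_3)$, and let $W$ stand for $U$ or $V$. The equations
$$\eta^B=U_0^bU_{(0,0,0)},\qquad\eta W_\varepsilon=U_0W_{\varepsilon^+},\qquad\eta^bW_{\varepsilon^+}=U_0^{b-1}U_{(0,0,0)}W_\varepsilon$$
hold on $C$. This gives (i).

For (ii) it suffices to consider a monomial $w$ of degree $n+1$ which is divisible by $\eta$. On the lines $\Lambda_\zeta$ it equals $s^it^{n+1-i}\zeta^c$, where $i\geq1$ and $c$ do not depend on $\zeta$. By (\ref{Cover}), there is a product $w'$ of $i$ variables $U_\varepsilon$ and $n+1-i$ variables $V_\varepsilon$ which takes the same values on all these lines. Both $w$ and $w'$ vanish on $\Gamma$. So $w-w'\in\Ical(C)$, and $w\in\ini(C)$.

Finally, let $G\in\Ical(C)$ be a form of degree at most $n$ which is the sum of $\eta^bg$ and terms of smaller weight. The substitution $\eta=\zeta$, $U_0=1$, $U_\varepsilon=\zeta^{a(\varepsilon)}$, $V_\varepsilon=0$ turns $G$ into a polynomial in $\zeta$ of degree at most $na^*<N$. It vanishes at all $N$-th roots of unity, so it is zero. Since all $a(\varepsilon)>b$, its coefficient of $\zeta^b$ is $g(1,0,\dots,0)$. This gives (iii).
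\end{proof}

By a \emph{Hilbert function of dimension $\ell$} we mean the Hilbert function of a standard graded $K$-algebra of Krull dimension $\ell$. By Macaulay's theorem \cite[Section 4.2]{BH}, the Hilbert functions are exactly the numerical functions with $h(0)=1$ and $h(n+1)\leq h(n)^{\langle n\rangle}$ for $n\geq1$, and each of them is attained by the quotient of a polynomial ring in $h(1)$ variables by a lex-segment ideal.

Here is the main result of the paper. The operation $D$ in its proof is a distraction, an idea which goes back to Hartshorne \cite{Ha}; see also \cite{BCR}.

\begin{thm}\label{Main}
Let $h$ be a Hilbert function of dimension $\ell$.
\begin{itemize}
\item[(i)] If $\ell\geq17$, then there is a homogeneous ideal $I$ of a polynomial ring over $K$ such that $\mu(I^n)=h(n)$ for all $n\geq0$.
\item[(ii)] If $\ell\geq3$, then there is such an ideal with $\mu(I^n)=h(n)$ for all $n\gg0$.
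\end{itemize}
In both cases $I$ can be chosen to be generated in at most two degrees.
\end{thm}

\begin{proof}
Write $h(1)=k+\ell$. If $k=0$ we take $I=(X_1,\dots,X_\ell)$. Let $k\geq1$. Order the monomials of each degree in $S$ lexicographically, with
$$Y_1>\cdots>Y_k>T_1>\cdots>T_\ell,$$
and let $\lfr\subset S$ be the lex-segment ideal such that $S/\lfr$ has Hilbert function $h$. The radical of $\lfr$ is generated by an initial segment of the variables, so it equals $(Y_1,\dots,Y_k)$. The monomials outside $\lfr$ are called \emph{standard}.

\medskip
\noindent{\it Step 1: Distraction.} Choose distinct elements $c_0,c_1,\ldots\in K$. For a monomial $w=Y^\beta T^\alpha$ set
$$D(w)=Y_k^{\beta_k}\,T_\ell^{\alpha_\ell}\prod_{i<k}\ \prod_{0\leq j<\beta_i}(Y_i-c_jY_k)\ \prod_{i<\ell}\ \prod_{0\leq j<\alpha_i}(T_i-c_jT_\ell).$$
This is a bihomogeneous form with leading monomial $w$. So the $D(w)$ form a basis of $S$. Let $\dfr$ be the vector space spanned by the $D(w)$ with $w\in\lfr$. Then $\dfr\subseteq(Y_1,\dots,Y_k)$ and $\dim_K(S/\dfr)_n=h(n)$ for all $n$.

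\medskip
\noindent{\it Step 2: The chains.} The monomials outside a monomial ideal form a finite union of sets
$$\Sigma=\{w\cdot w_1\mid w_1\text{ is a monomial in the variables of }E\},$$
where $w$ is a monomial and $E$ is a set of variables. For $\lfr$, every $E$ is contained in $\{T_1,\dots,T_\ell\}$. Fix such a decomposition of the set of standard monomials, and keep only those $\Sigma$ for which $w$ has positive weight.

Consider one of them, with $w=Y^\beta T^\alpha$ of weight $b\geq1$. Set $n=\deg w$ if $E=\emptyset$, and $n=\infty$ otherwise. Let $L=K(x_1,\dots,x_{\ell-1})$, and let $C$ be the chain over $L$ given by Lemma \ref{Curve} for $b$ and $n$. Assume that $q\leq\ell-1$. This holds for every $\Sigma$ if $\ell\geq17$, and for every infinite $\Sigma$ if $\ell\geq3$. Set
$$Q=(c_{\beta_1},\dots,c_{\beta_{k-1}},1),\qquad P=(P_1,\dots,P_{\ell-1},1),$$
where $P_i=x_i$ if $T_i\in E$, and $P_i=c_{\alpha_i}$ otherwise. Define $\pi:L[Y,T]\to L[\eta,U_0,\dots,U_q]$ by
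$$Y\mapsto\eta Q,\qquad T\mapsto U_0P+(U_1,\dots,U_q,0,\dots,0).$$
This map is surjective and preserves degrees and weights. It defines a linear embedding of projective spaces, which takes $C$ to a chain $C_\Sigma$ disjoint from the space $T=0$. Moreover, $\ini(C_\Sigma)=\pi^{-1}(\ini(C))$.

\medskip
\noindent{\it Step 3: $\dfr\subseteq\ini(C_\Sigma)$.} Let $w'=Y^{\beta'}T^{\alpha'}\in\lfr$ have degree $n'$ and weight $b'\geq1$. Write $\pi(D(w'))=\eta^{b'}g(U_0,\dots,U_q)$, and assume that this form does not belong to $\ini(C)$. By Lemma \ref{Curve}(i) and (ii), we have $g\neq0$, $b'\leq b$ and $n'\leq n$. Moreover, $g(1,0,\dots,0)\neq0$ if $b'=b$.

Since $g\neq0$, no factor $Y_i-c_{\beta_i}Y_k$ occurs in $D(w')$. Hence $\beta'_i\leq\beta_i$ for all $i<k$. If $b'=b$, then in the same way $\alpha'_i\leq\alpha_i$ for all $i<\ell$ with $T_i\notin E$. Now consider the standard monomial
$$w''=w\cdot\prod_{T_i\in E}T_i^{n'}\in\Sigma .$$
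Its degree $n''$ is at least $n'$. The above inequalities show that
$$w'T_\ell^{\,n''-n'}\leq w''$$
in the lexicographic order. Indeed, if the exponents of $Y_1,\dots,Y_{k-1}$ agree, then $\beta'_k\leq\beta_k$. If equality holds here too, then $b'=b$, and the exponent of each of $T_1,\dots,T_{\ell-1}$ on the left is at most the one on the right. Since $\lfr$ is a lex-segment ideal, we get $w''\in\lfr$, a contradiction.

\medskip
\noindent{\it Step 4: Proof of \textup{(i)}.} Let $\bfr$ be the intersection of $(Y_1,\dots,Y_k)S$ with all $\ini(C_\Sigma)$. By Step 3, $\dfr\subseteq\bfr$. Assume that this inclusion is strict. Then $\bfr$ contains a non-zero form $G=\sum\lambda_{w'}D(w')$, where $\lambda_{w'}\in K$ and $w'$ runs over the standard monomials of a fixed degree and a fixed positive weight.

Let $w''$ be the smallest monomial with $\lambda_{w''}\neq0$, and choose $\Sigma$ containing $w''$. Lemma \ref{Curve}(iii), applied to $\pi(G)$, gives $G(Q,P)=0$ in $K[x_1,\dots,x_{\ell-1}]$. For $T_i\in E$, $i<\ell$, substitute $x_i=c_{\alpha''_i}$, where $\alpha''_i$ is the exponent of $T_i$ in $w''$. At the resulting point, $D(w')$ is non-zero if and only if the exponent in $w'$ of each variable other than $Y_k$ and $T_\ell$ is at most its exponent in $w''$. This condition holds for $w'=w''$. It implies $w'\leq w''$, because the two monomials have the same degree and weight. So exactly one term of $G$ is non-zero at this point, a contradiction.

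Hence $\bfr=\dfr$. By Proposition \ref{Glue}, $S/\dfr$ is the fiber cone of a homogeneous ideal $I$ generated in at most two degrees, and $\mu(I^n)=h(n)$ for all $n$.

\medskip
\noindent{\it Step 5: Proof of \textup{(ii)}.} Define $\bfr$ using only the infinite sets $\Sigma$. Again $\dfr\subseteq\bfr$. These sets contain all standard monomials of positive weight and sufficiently large degree. So the argument of Step 4 shows that $\bfr$ and $\dfr$ agree in large degrees, and Proposition \ref{Glue} applies as before.
\end{proof}

\begin{exm}
Macaulay's inequalities show that the maximum of two Hilbert functions is a Hilbert function. Hence, for a Hilbert function $h$ of any dimension, there is a homogeneous ideal $I$ such that
$$\mu(I^n)=\max\Big\{h(n),\binom{n+16}{16}\Big\}\quad\text{for all }n .$$
For instance, any integers $h_1\geq h_2\geq\cdots\geq h_N\geq\binom{N+16}{16}$ are the numbers of generators of the first $N$ powers of a homogeneous ideal. One can also take $h(n)=\binom{n+m-1}{n}$ for $n\leq N$ and $h(n)=0$ for $n>N$, where $m\geq17$. Then $I$ has $m$ generators and its first $N$ powers have as many generators as possible, while every higher power has only as many as the same power of an ideal generated by $17$ variables.
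\end{exm}

We turn to the asymptotic behavior. By a \emph{Hilbert polynomial} we mean the polynomial of a Hilbert function. The zero polynomial corresponds to the zero ideal, and we leave it aside. By Macaulay's theorem, the Hilbert polynomials of degree one are the polynomials $en+c$ with integers $e\geq1$ and $c\geq e(3-e)/2$; the least value of $c$ is attained by a plane curve of degree $e$.

\begin{thm}\label{Poly}
For a non-zero polynomial $P$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $P(n)=\mu(I^n)$ for all $n\gg0$, where $I$ is a homogeneous ideal of a polynomial ring over $K$;
\item[(ii)] the same holds for some ideal $I$ which is not necessarily homogeneous;
\item[(iii)] $P$ is a Hilbert polynomial, and it is not one of the polynomials $c$, $n+c$, $2n+c$ with $c\geq2$.
\end{itemize}
\end{thm}

\begin{proof}
The implication (i) $\Rightarrow$ (ii) is trivial.

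(ii) $\Rightarrow$ (iii). We work in the local ring $O=R_\mfr$, in which principal ideals are integrally closed. If $P$ is constant, then $I$ has a principal reduction. So $I$ is principal and $P=1$.

Let $P=en+c$ with $e\in\{1,2\}$. Then $I$ has a reduction $J=(a,b)$. The greatest common divisor of $a$ and $b$ divides all elements of $I$. After dividing by it we may assume that $a,b$ is a regular sequence, so that
\begin{equation}\label{Gr}
\bigoplus_{n\geq0}J^n/J^{n+1}\cong(O/J)[T_1,T_2].
\end{equation}
Let $\Rcal=O[Jt]$ and $\pfr=\mfr\Rcal$. Then $\Rcal/\pfr=K[T_1,T_2]$, and $F(I)$ is a finite module of rank $e$ over this ring. Since $e\leq2$, the algebra $F(I)\otimes_{K[T_1,T_2]} K(T_1,T_2)$ is spanned by $1$ and $F(I)_1$. By Nakayama's lemma,
$$O[It]_\pfr=M_\pfr,\quad\text{where } M=\Rcal+It\Rcal .$$
Moreover, $(M/\Rcal)_\pfr$ is minimally generated by $e-1$ elements. By (\ref{Gr}), $M/\Rcal\cong(I/J)[T_1,T_2]$ up to a shift. Hence $I/J$ is minimally generated by $e-1$ elements. If $e=1$, then $I=J$ and $P=n+1$.

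Let $e=2$ and $y\in I^2$. Since $yt^2\in M_\pfr$, there is a form $g\in O[T_1,T_2]$, say of degree $n$, which has a unit coefficient and satisfies $g(a,b)y\in IJ^{n+1}$. Such a form is a non-zerodivisor on both $(O/J)[T_1,T_2]$ and $(O/I)[T_1,T_2]$. The first fact and (\ref{Gr}) give $y\in J$. The second one, applied in $\bigoplus J^n/IJ^n\cong(O/I)[T_1,T_2]$, then gives $y\in IJ$. Thus $I^2=IJ$, and $F(I)$ is generated over $K[T_1,T_2]$ by $1$ and one element of degree one. Since it has rank two, it is free. Hence $P=2n+1$.

(iii) $\Rightarrow$ (i). If $\deg P\geq2$, apply Theorem \ref{Main}(ii). The polynomials $1$, $n+1$ and $2n+1$ are given by the ideals $(u)$, $(u,v)$ and $(u,v)^2$. It remains to treat $P=en+e(3-e)/2+k$ with $e\geq3$ and $k\geq0$. We use a variant of the ideals in \cite[Section 1]{Ho}. Set $y=u^{e-1}v^{e-2}$ and
$$J=(u^e,uv^{e-1},v^e),\qquad I=J+y\,(z_1,\dots,z_k)\subset K[u,v,z_1,\dots,z_k].$$
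Since $e\geq3$, the monomials $y^2$, $y\cdot uv^{e-1}$ and $y\cdot v^e$ are divisible by $u^e\cdot uv^{e-1}$, $u^e\cdot v^e$ and $(uv^{e-1})^2$, respectively. Therefore
$$I^n=J^n+yu^{e(n-1)}(z_1,\dots,z_k)\quad\text{for all } n\geq1 .$$
The monomial $yu^{e(n-1)}=u^{en-1}v^{e-2}$ does not belong to $J^n$. Hence $\mu(I^n)=\mu(J^n)+k$. As $F(J)$ is the coordinate ring of a plane curve of degree $e$, this equals $P(n)$ for $n\gg0$.
\end{proof}

\noindent{\it Remark}. Theorem \ref{Poly} shows that the bound $\ell\geq3$ in Theorem \ref{Main}(ii) is sharp, and that Theorem \ref{Main}(i) fails for $\ell=1,2$. The number $17$ enters only as the number of variables of weight zero in Lemma \ref{Curve}, and we do not claim that it is optimal.

\medskip
\noindent{\bf Problem}. Does Theorem \ref{Main}(i) hold for $3\leq\ell\leq16$?

\section{Reduced fiber cones}\label{C}

Every fiber cone in Proposition \ref{Glue} is a polynomial ring modulo its nilradical. In this section we consider the opposite case of reduced algebras, and we allow non-homogeneous ideals.

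A non-empty closed subset $V\subseteq\Pset^m_K$ is \emph{rationally chain connected} if, for every algebraically closed field $\Omega\supseteq K$ and any two distinct $\Omega$-points of $V$, there is a chain over $\Omega$ which lies in $V$ and goes from the first point to the second. The set $V$ may be reducible, and its components may have different dimensions.

\begin{thm}\label{Red}
Let $F$ be a reduced standard graded $K$-algebra of positive dimension. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $F\cong F(I)$ as graded algebras, for an ideal $I$ of a polynomial ring over $K$;
\item[(ii)] the same holds for an ideal of a polynomial ring in $\dim F+2$ variables;
\item[(iii)] $\Proj F$ is rationally chain connected.
\end{itemize}
\end{thm}

\begin{proof}
The implication (ii) $\Rightarrow$ (i) is trivial.

(i) $\Rightarrow$ (iii). This is the classical direction (see \cite{Mu}), and we include a short argument. Fiber cones commute with field extensions, so it suffices to connect two $K$-points $\xi\neq\xi'$ of $V=\Proj F(I)$. Let the entries of $\fbf=(f_0,\dots,f_m)$ generate $I$. The blow-up $\Proj R[It]\subseteq\Aset^s\times\Pset^m$ is the closure of the graph of the rational map given by $\fbf$, and $V$ is its fiber over the origin.

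Choose a curve on the blow-up which passes through $\xi$ and does not lie over the zero set of $I$. A branch of it at $\xi$ gives $\alpha(u)\in uK[[u]]^s$ such that $\fbf(\alpha(u))\neq0$ and the lowest coefficient of $\fbf(\alpha(u))$ represents $\xi$. After truncation we may assume that the entries of $\alpha$ are polynomials. Choose $\beta(v)$ for $\xi'$ in the same way. The rational map
$$\Aset^2\dashrightarrow\Proj R[It],\qquad(u,v)\mapsto\big(\alpha(u)+\beta(v),\ \fbf(\alpha(u)+\beta(v))\big),$$
becomes a morphism after finitely many blow-ups of points. The fiber of the resulting surface over $(0,0)$ is mapped into $V$. Its image contains $\xi$ and $\xi'$, as one sees on the strict transforms of the two axes. Hence this fiber is a connected union of projective lines, and it yields a chain from $\xi$ to $\xi'$.

(iii) $\Rightarrow$ (ii). Write $F=K[Z_0,\dots,Z_m]/\bfr$, where $\bfr$ is the ideal of $V=\Proj F$, and let $d=\dim V$. If $d=0$, then $V$ is a point and $F$ is the fiber cone of a principal ideal. Let $d\geq1$.

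\medskip
\noindent{\it Step 1: A chain through the generic points.} Let $\Omega$ be the algebraic closure of $K(t_1,\dots,t_d)$. The function field of each irreducible component of $V$ embeds in $\Omega$. This gives points $\xi_1,\dots,\xi_c\in V(\Omega)$ such that a form over $K$ belongs to $\bfr$ if and only if it vanishes at all $\xi_i$. By (iii), there is a chain $C$ in $V$ which starts at a $K$-point, represented by $\ebf_0\in K^{m+1}$, and passes through all $\xi_i$. The chain and these points are defined over a finite extension $L_0$ of $K(t_1,\dots,t_d)$.

Since $K$ is algebraically closed, $L_0$ is the function field of an irreducible hypersurface in $\Pset^{d+1}$. Let $u\in A=K[x_0,\dots,x_{d+1}]$ be its equation, and let $L$ be the field of fractions of $A/(u)$. Then $L_0\subset L$ is the field of homogeneous fractions of degree zero. Set $R=A[v]$. This is a polynomial ring in $d+3=\dim F+2$ variables.

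\medskip
\noindent{\it Step 2: The ideal.} The ring $O=R_{(u,v)}$ is regular of dimension two, with residue field $L$. Since $K$ is perfect, Cohen's theorem identifies its completion with $L[[u,v]]$ as a $K$-algebra. Lemma \ref{Key} gives a vector $\fbf=u^\kappa\ebf_0+v\hbf$. The ring $A_{(u)}[v]$ is dense in the completion. So, by Remark \ref{Pert}, we may assume that the entries of $\hbf$ lie in $A_{(u)}[v]$.

Let $g$ run over a finite set of homogeneous generators of $\bfr$. By Lemma \ref{Key}(i) and faithful flatness, $g(\fbf)\in v(f_0,\dots,f_m)^{\deg g}O$. Every element of $A_{(u)}[v]$ outside $(u,v)$ is a unit of $A_{(u)}$ times an element congruent to $1$ modulo $v$. Thus we get relations
\begin{equation}\label{Rel}
(1+v\sigma_g)\,g(\fbf)=\sum_wv\lambda_{g,w}\,w(\fbf),\qquad\sigma_g,\lambda_{g,w}\in A_{(u)}[v],
\end{equation}
where $w$ runs over the monomials of the same degree as $g$.

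Let $\theta\in A\setminus(u)$ be a common denominator of all coefficients of $\hbf$, of the $\sigma_g$ and of the $\lambda_{g,w}$. Let $\rho$ be the automorphism of $O$ which fixes $A$ and sends $v$ to $\theta v$. It induces the identity on $L$. It maps the entries of $v\hbf$, and all $v\sigma_g$ and $v\lambda_{g,w}$, into $vR$. In particular, the entries of $\rho(\fbf)$ lie in $R$. Let $I$ be the ideal which they generate, and let $\bfr'$ be the kernel of the surjection $K[Z_0,\dots,Z_m]\to F(I)$ defined by $\rho(\fbf)$.

\medskip
\noindent{\it Step 3: $\bfr'=\bfr$.} Applying $\rho$ to (\ref{Rel}), we get $g(\rho(\fbf))\in vI^{\deg g}$. Hence $\bfr\subseteq\bfr'$.

Conversely, let $g\in\bfr'$ be a form of degree $n$. Then $g(\rho(\fbf))=\sum_w\lambda_w\,w(\rho(\fbf))$, where $\lambda_w\in\mfr$ and $w$ runs over the monomials of degree $n$. Let $\overline\lambda_w$ be the class of $\lambda_w$ in $R/(u,v)=A/(u)\subset L$. Applying $\rho^{-1}$ and Lemma \ref{Key}(ii), we see that $g-\sum\overline\lambda_ww\in\Ical(C)$. In particular,
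$$g(\xi_i)=\sum_w\overline\lambda_w\,w(\xi_i),\qquad i=1,\dots,c,$$
where the coordinates of $\xi_i$ are chosen in $L_0$. This is an equality in the graded ring obtained from $A/(u)$ by inverting all non-zero forms. Its left side has degree zero. Its right side has only components of positive degree, because $\lambda_w\in\mfr$. Therefore $g(\xi_i)=0$ for all $i$, which means $g\in\bfr$. Thus $F(I)\cong F$.
\end{proof}

\begin{exm}
(1) The Stanley--Reisner ring of a simplicial complex with at least one vertex is a fiber cone if and only if the complex is connected.

(2) If $F$ is any reduced standard graded algebra, then the polynomial ring $F[T]$ is a fiber cone, because every point of a cone is joined to the vertex by a line.

(3) Let $K$ have characteristic zero and $m\geq2$. The coordinate ring of a smooth hypersurface of degree $e$ in $\Pset^m$ is a fiber cone if and only if $e\leq m$. Indeed, for $e\leq m$ the hypersurface is a Fano variety, so it is rationally connected by \cite{Ca, KMM}. For $e>m$ it carries a non-zero canonical form, so it is not covered by rational curves.
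\end{exm}

\end{document}
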